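\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title[Noncongruence Forms and Mirror Maps modulo $p$]
{Nonvanishing modulo $p$ of the Fourier Coefficients of Noncongruence Modular Forms and Mirror Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

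\begin{abstract}
Bella\"iche, Green and Soundararajan showed that a half integral weight form on a congruence subgroup, if it is not constant modulo $p$, has $\gg\sqrt X/\log\log X$ nonzero coefficients modulo $p$ up to $X$. We prove the sharp bound $\gg\sqrt X$ for every nonconstant series that is algebraic over $\F_p(j)$. We prove the same bound for algebraic functions expanded in the canonical coordinate of a differential equation with a pure Frobenius structure. The proof bounds the degrees of the sections of such a series modulo $p^s$, and it uses no Hecke operators. We apply the results to modular forms on noncongruence subgroups, to fractional partition functions, to the mirror maps of the Dwork families and to the Yukawa coupling of the quintic.
\end{abstract}

\subjclass[2020]{11F33, 11F30, 14J33}
\keywords{modular forms modulo $p$, noncongruence subgroups, mirror maps, Igusa tower}
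\maketitle

\section{\bf Introduction and Statement of Main Results}

Serre \cite{Se} used Hecke operators to study how often the coefficients of an integral weight modular form vanish modulo $p$, and an asymptotic formula was found in \cite{BS}. For weakly holomorphic forms of half integral weight on a congruence subgroup, Bella\"iche, Green and Soundararajan \cite{BGS} obtained $\gg\sqrt X/\log\log X$ nonzero coefficients up to $X$. Their argument also rests on Hecke operators and Galois representations. These tools are missing for noncongruence subgroups and for mirror maps, where, as far as we know, no lower bound by a power of $X$ has been proved. Here we obtain the bound $\sqrt X$ in both settings.

Fix a prime $p$ and let $k:=\overline{\F}_p$. For $f=\sum_{n\gg-\infty}a_f(n)q^{n/h}\in k((q^{1/h}))$ put
$$N_f(X):=\sharp\{1\le n\le X\;:\;a_f(n)\ne0\}.$$
Let $j=q^{-1}+744+\cdots$ be the modular invariant, reduced modulo $p$.

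\begin{thm}\label{main1}
Let $p$ be any prime and $h\ge1$. Suppose that $f\in k((q^{1/h}))$ is algebraic over $k(j)$ and is not constant. Then there is a constant $c>0$ such that
$$N_f(X)\ge c\sqrt X\quad\text{for all large }X.$$
\end{thm}

\begin{rem}
Applied to $f=q$, Theorem \ref{main1} gives back Voloch's theorem \cite{Vo} that $q$ is transcendental over $\F_p(j)$.

The closest earlier work is that of Wang \cite{W}. For a polynomial in $1/\eta(24\tau)$ over $\F_2$, he showed by theta function identities that its sections modulo $2^s$ are Galois conjugate, and he bounded the sum of their orders by taking a norm \cite[Lemma 2.2]{W}. We use this idea. Theorem \ref{order} below extends his lemma to all primes, all algebraic functions and a general class of towers, and it needs no explicit identities.
\end{rem}

Our second result does not involve a modular group. Let $p$ be odd, let $n\ge2$ and put $\delta:=z\frac{d}{dz}$. Consider a linear differential operator $\mathcal L$ of order $n$ over $\Q(z)$ with solutions
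$$\varpi_0\in1+z\Z_p[[z]],\qquad \varpi_1=\varpi_0\log q,\qquad\text{where } q\in z+z^2\Z_p[[z]].$$
The series $q$ is the canonical coordinate of $\mathcal L$, and its inverse $z(q)$ is the mirror map. Note that $k((z))=k((q))$. Let $\bv_i$ be the column vector $(\varpi_i,\delta\varpi_i,\dots,\delta^{n-1}\varpi_i)^t$.

We call $\Phi\in M_n(\Z_p[[z]])$ a \emph{pure Frobenius matrix} of $\mathcal L$ if the following hold for some $D\in1+z\Z_p[z]$, some $C\in\mathbb N$ and some $\alpha\in\Q_p$.
\begin{enumerate}
\item[(F1)] $\Phi(z)\bv_0(z^p)=\bv_0(z)$ and $\Phi(z)\bv_1(z^p)=p\bv_1(z)+\alpha\bv_0(z)$.
\item[(F2)] For $0\le i<n$, column number $i$ of $\Phi$ is divisible by $p^i$.
\item[(F3)] For each $s\ge1$, the matrix $D^{Cs}\Phi$ is congruent modulo $p^s$ to a polynomial matrix of degree $O(s)$.
\item[(F4)] If $t\in\overline{\Q}_p$ satisfies $t^{p^a-1}=1$ and $D(t)$ is a unit, then the eigenvalues of $\Phi(t)\Phi(t^p)\cdots\Phi(t^{p^{a-1}})$ are algebraic and have equal absolute values under some complex embedding.
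\end{enumerate}
In (F4), the value $\Phi(t)$ is the limit of the rational approximations in (F3).

\begin{thm}\label{main2}
Suppose that $\mathcal L$ has a pure Frobenius matrix at the odd prime $p$. If $f\in k((q))$ is algebraic over $k(z)$ and is not constant, then there is a constant $c>0$ such that
$$N_f(X)\ge c\sqrt X\quad\text{for all large }X.$$
\end{thm}

\begin{ex}
The series $\eta=\sum_{n\in\Z}(-1)^nq^{(6n+1)^2/24}$ is algebraic over $k(j)$ for every $p$ (see Section 5), and $N_\eta(X)\sim\frac13\sqrt X$. Hence the order of magnitude in Theorem \ref{main1} is best possible for each prime.
\end{ex}

\section{\bf Applications: Lower Bounds without Hecke Operators}

The implied constants in this section may depend on the series and on the prime.

\subsection{Noncongruence Subgroups}
The arithmetic of modular forms on an arbitrary subgroup of finite index goes back to Atkin and Swinnerton-Dyer \cite{ASD}. If such a form has coefficients in a number field, then they are integral at almost all primes. The next theorem allows poles in the upper half plane, and it allows any rational weight.

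\begin{thm}\label{noncong}
Let $\Gamma\subset SL_2(\Z)$ be a subgroup of finite index, and let $f=\sum a_f(n)q^{n/h}$ have coefficients in a number field $L$. Assume that $f^m$ is a meromorphic modular form of integral weight on $\Gamma$ for some $m\ge1$. Let $\mathfrak p$ be a prime of $L$ such that all $a_f(n)$ are $\mathfrak p$-integral and $f$ is not constant modulo $\mathfrak p$. Then
$$\sharp\{1\le n\le X\;:\;a_f(n)\not\equiv0\pmod{\mathfrak p}\}\gg\sqrt X.$$
\end{thm}

\subsection{Fractional Partition Functions}
For $\beta\in\Q$ define
$$\sum_{n=0}^\infty p_\beta(n)q^n:=\prod_{n=1}^\infty(1-q^n)^\beta.$$
Congruences for these numbers were studied in \cite{CW}.

\begin{thm}\label{frac}
If $\beta\ne0$ and $p$ does not divide the denominator of $\beta$, then
$$\sharp\{1\le n\le X\;:\;p_\beta(n)\not\equiv0\pmod p\}\gg\sqrt X.$$
\end{thm}

\begin{rem}
This is sharp for $\beta=1$ and $\beta=3$. When $p=2$ and $\beta$ is a negative integer, Hecke operators are available, and Wang \cite{W} proved the stronger bound $X^{4/5}/\log X$.
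\end{rem}

\subsection{Mirror Maps}
For $N\ge3$, the Dwork family of Calabi--Yau hypersurfaces of degree $N$ has the Picard--Fuchs operator
$$\mathcal L_N:=\delta^{N-1}-Nz(N\delta+1)(N\delta+2)\cdots(N\delta+N-1),$$
with $\varpi_0=\sum_{n\ge0}\frac{(Nn)!}{n!^N}z^n$. Its mirror map $z(q)=\sum_{n\ge1}b_N(n)q^n$ has integer coefficients (see \cite{KR}).

\begin{thm}\label{mirror}
For every $N\ge3$ and every prime $p>N$,
$$\sharp\{1\le n\le X\;:\;p\nmid b_N(n)\}\gg\sqrt X.$$
\end{thm}

\subsection{The Yukawa Coupling of the Quintic}
Take $N=5$. Following \cite{COGP}, put
\begin{equation}\label{yuk}
Y(q):=\frac{5}{(1-5^5z)\varpi_0^2}\left(\frac qz\frac{dz}{dq}\right)^3
=5+\sum_{d=1}^\infty\frac{n_dd^3q^d}{1-q^d}=\sum_{n=0}^\infty a_Y(n)q^n.
\end{equation}
The instanton numbers $n_1=2875$, $n_2=609250,\dots$ are $p$-integral for $p\ge7$ (see \cite{BV1}).

\begin{thm}\label{quintic}
For every prime $p\ge7$,
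$$\sharp\{1\le n\le X\;:\;p\nmid a_Y(n)\}\gg\sqrt X,$$
and there are infinitely many $d$ with $p\nmid dn_d$.
\end{thm}

Our method does not give a power of $X$ for the number of such $d\le X$.

Section 3 contains the main estimate, for the sections of an algebraic series in an abstract tower. In Section 4 we construct the towers needed for Theorems \ref{main1} and \ref{main2}. The applications are derived in Sections 5 and 6.

\section{\bf A Bound for the Orders of the Sections of an Algebraic Series}

Let $E:=k((q))$, and let $Q=p^s$ with $s\ge1$. For $r\in\Z/Q\Z$ define the section operator
$$P_{r,Q}\Big(\sum a(n)q^n\Big):=\sum_{n\equiv r\ (\mathrm{mod}\ Q)}a(n)q^n .$$
It is linear over the field $E^Q=k((q^Q))$ of $Q$th powers. By a function field we mean a function field in one variable over $k$.

Let $M$ be a function field or a field of Laurent series over $k$, and let $y\in M\setminus M^p$. Then $1,y,\dots,y^{Q-1}$ is a basis of $M$ over $M^Q$. So there is a unique homomorphism of $M^Q$-algebras
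$$T_y:M\longrightarrow M[\epsilon]/(\epsilon^Q),\qquad T_y(y)=y(1+\epsilon).$$
Write $T_y(g)=\sum_{i<Q}\partial_y^{(i)}(g)\epsilon^i$. Thus
\begin{equation}\label{binom}
\partial_y^{(i)}(w^Qy^l)=\binom li w^Qy^l\qquad(w\in M,\ 0\le l<Q).
\end{equation}
These operators are compatible with every inclusion of such fields in which $y$ does not become a $p$th power.

\begin{lem}\label{local}
Let $M$ be a function field, $y\in M\setminus M^p$, and $v$ a place of $M$. Put $m:=v(dy/y)+1$. Then $m\ge0$, and
$$v\big(\partial_y^{(i)}g\big)\ge v(g)-2im\qquad(g\in M,\ 0\le i<Q).$$
If $v(y)=v(dy)=0$, then $\partial_y^{(i)}$ preserves the valuation ring of $v$.
\end{lem}

\begin{proof}
We may replace $M$ by its completion $k((t))$. Put $O:=k[[t]]$. The operator $\partial_t^{(i)}$ multiplies each power of $t$ by a constant, so $T_t(g)\in gO[\epsilon]$ for all $g$. In particular,
$$T_t(y)=y(1+B(\epsilon)),\qquad B(\epsilon)=b_1\epsilon+b_2\epsilon^2+\cdots\in O[\epsilon].$$
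Here $b_1=\frac ty\frac{dy}{dt}\ne0$, and $m=v(b_1)\ge0$.

Let $B^*(\epsilon)$ be the inverse of $B(\epsilon)$ under composition. The map $g\mapsto(T_tg)(B^*(\epsilon))$ is a homomorphism of $M^Q$-algebras that sends $y$ to $y(1+\epsilon)$, so it equals $T_y$. The polynomial
$$b_1^{-2}B(b_1x)=x+b_2x^2+b_1b_3x^3+\cdots$$
has coefficients in $O$. Hence so does its inverse $b_1^{-1}B^*(b_1^2x)$. It follows that $(T_yg)(b_1^2x)\in gO[x]$, which is the stated inequality.

If $v(y)=v(dy)=0$, then $y$ minus a constant is a uniformizer. Hence $O=\bigoplus_{l<Q}O^Qy^l$, and the last assertion follows from (\ref{binom}).
\end{proof}

\begin{dfn}\label{tower}
Let $K\subset E$ be a function field that contains an element $z=q+O(q^2)$. An \emph{admissible tower} over $K$ consists of a Galois extension $K_\infty/K$ inside $E$, a continuous character $\chi:\Gal(K_\infty/K)\to\Z_p^\times$ and a finite set $S$ of places of $K$, with the following properties.
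\begin{enumerate}
\item[(a)] The image of $\chi$ is infinite, and hence open.
\item[(b)] Each $P_{r,Q}$ preserves $K_\infty$, and it preserves the valuation ring of every place of $K_\infty$ not above $S$. On $K_\infty$ we have
$$\gamma\circ P_{r,Q}=P_{\chi(\gamma)r,Q}\circ\gamma\qquad(\gamma\in\Gal(K_\infty/K)).$$
\item[(c)] The extension $K_\infty/K$ is unramified outside $S$. The fixed field $K_s$ of $\chi^{-1}(1+p^s\Z_p)$ has genus $g_s=O(p^{2s})$.
\end{enumerate}
\end{dfn}

These properties persist when $S$ is enlarged.

\begin{thr}\label{order}
Suppose that $K$ has an admissible tower. Let $f\in E$ be algebraic over $K$, with $a_f(n_0)\ne0$ for some $n_0$ prime to $p$. Then there are an open subgroup $H\subset\Z_p^\times$ and a constant $C_0$ with the following property. For every $Q=p^s$, let $H_Q$ be the image of $H$ in $(\Z/Q\Z)^\times$. Then $P_{r,Q}f\ne0$ for all $r\in n_0H_Q$, and
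$$\sum_{r\in n_0H_Q}\max\big(0,\ord_qP_{r,Q}f\big)\le C_0Q^3 .$$
\end{thr}

\begin{proof}[Proof of Theorem \ref{order}]
All implied constants below are independent of $Q$.

{\bf i)} By (b), the field $K_s$ is stable under every $P_{r,Q}$. So $y_s:=P_{1,Q}z$ lies in $K_s$. It is nonzero, and it has the form $qw^Q$ with $w\in E$. Therefore $P_{r,Q}$ is the projection onto the summand $E^Qy_s^r$ of $E=\bigoplus_{l<Q}E^Qy_s^l$. The matrix $\big(\binom li\big)_{0\le i,l<Q}$ is unitriangular. By (\ref{binom}), each $P_{r,Q}$ is thus an $\F_p$-linear combination of the operators $\partial_{y_s}^{(i)}$. Lemma \ref{local} gives
\begin{equation}\label{Pbound}
v(P_{r,Q}g)\ge v(g)-2Qm_v,\qquad m_v:=v(dy_s/y_s)+1\ge0,
\end{equation}
for all $g\in K_s$ and all places $v$ of $K_s$.

The differential $dy_s/y_s$ has the expansion $dq/q$ for every $s$. Hence it is the pullback of the fixed differential $dy_1/y_1$ of $K_1$. Enlarge $S$, once and for all, so that the zeros and poles of $z$ and of $dy_1/y_1$ lie above $S$. As $K_s/K$ is unramified outside $S$, the divisor of $dy_s/y_s$ is supported above $S$. Since $[K_s:K]<Q$, the effective divisor $\mathfrak m:=\sum_{v\mid S}m_v\cdot v$ of $K_s$ satisfies
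\begin{equation}\label{degm}
\deg\mathfrak m=2g_s-2+\sharp\{v\;:\;v\mid S\}=O(Q^2).
\end{equation}

{\bf ii)} Define
$$c_{r,i}:=\sum_{l=0}^i(-1)^{i-l}\binom il z^{-l}P_{r,Q}(z^l)\in K_s\qquad(0\le i<Q).$$
Then, as operators on $E$,
\begin{equation}\label{expand}
P_{r,Q}=\sum_{i<Q}c_{r,i}\,\partial_z^{(i)}.
\end{equation}
Indeed, both sides are $E^Q$-linear, and they agree on $1,z,\dots,z^{Q-1}$ by binomial inversion. Property (b) shows that $c_{r,i}$ is regular outside $S$ and that $\gamma c_{r,i}=c_{\chi(\gamma)r,i}$. By (\ref{Pbound}), the polar divisor of $c_{r,i}$ is at most $2Q\mathfrak m$.

{\bf iii)} Put $M:=K(f)$ and $M_s:=MK_s$. Since $z$ is not a $p$th power in $E$, the functions $\partial_z^{(i)}f$ belong to $M$. By Lemma \ref{local}, they are regular at every place $v$ of $M$ with $v(z)=v(dz)=0$ and $v(f)\ge0$. At the finitely many other places, they have poles of order $O(Q)$. So their polar divisors are at most $Q\mathfrak b$, where $\mathfrak b$ is a fixed effective divisor of $M$.

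By (\ref{expand}) and (\ref{degm}), the nonzero function $g:=P_{n_0,Q}f$ lies in $M_s$, and its polar divisor has degree at most
\begin{equation}\label{degg}
[M_s:K_s]\cdot2Q\deg\mathfrak m+[M_s:M]\cdot Q\deg\mathfrak b=O(Q^3).
\end{equation}

{\bf iv)} The group $\Gal(MK_\infty/M)$ is an open subgroup of $\Gal(K_\infty/K)$. Its image $H$ under $\chi$ is open by (a), and $\chi$ induces an isomorphism $\Gal(M_s/M)\simeq H_Q$. An element $\gamma\in\Gal(M_s/M)$ fixes every $\partial_z^{(i)}f$, so (\ref{expand}) gives
$$\gamma g=P_{\chi(\gamma)n_0,Q}f .$$
In particular these sections are nonzero.

Because $z\in M$, both $M$ and $M_s$ have completion $E$ at the place $\ord_q$. The decomposition group of this place is therefore trivial, and the valuations $\ord_q\circ\gamma$ are distinct places of $M_s$. So the sum in the theorem is at most the number of zeros of $g$. This equals its number of poles, which is bounded in (\ref{degg}).
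\end{proof}

\begin{cor}\label{count}
Suppose that $K$ has an admissible tower. If $f\in E$ is algebraic over $K$ and is not constant, then $N_f(X)\gg\sqrt X$ for all large $X$.
\end{cor}

\begin{proof}
Write $f=f_0^{p^a}$ with $f_0\in E$ and $a$ maximal. Then $f_0$ is algebraic over $K$, it has an exponent $n_0$ prime to $p$, and $N_f(X)=N_{f_0}(X/p^a)$. So we may assume that $f=f_0$.

Since $H$ is open, we have $\sharp H_Q\ge c_0Q$ with $c_0>0$. By Theorem \ref{order}, at least half of the classes $r\in n_0H_Q$ satisfy $\ord_qP_{r,Q}f\le2C_0Q^2/c_0$. These orders are distinct exponents of $f$, and only $O(1)$ of them are nonpositive. Now take the largest $Q=p^s$ with $2C_0Q^2/c_0\le X$.
\end{proof}

To verify property (b) we lift to characteristic zero. Let $W$ be the ring of Witt vectors of $k$, let $\mathcal E$ be the $p$-adic completion of $W((q))$, and put $\theta:=q\frac d{dq}$.

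\begin{lem}\label{lift}
Let $K_\infty/K$ be a Galois extension inside $E$, let $\chi$ be a character of its Galois group with values in $\Z_p^\times$, and let $S$ be a nonempty finite set of places of $K$. Suppose that $A\subset\mathcal E$ is a $W$-subalgebra such that
\begin{enumerate}
\item $A\cap p\mathcal E=pA$, and $A/pA$ is the integral closure in $K_\infty$ of the ring of $S$-integers of $K$;
\item $\theta A\subset A$;
\item each $\gamma\in\Gal(K_\infty/K)$ lifts to a $W$-algebra automorphism of $A$ with $\gamma\theta\gamma^{-1}=\chi(\gamma)^{-1}\theta$.
\end{enumerate}
Then property {\rm(b)} of Definition \ref{tower} holds.
\end{lem}

\begin{proof}
For $i<Q$, the function $\binom xi$ modulo $p$ on $\Z_p$ has period $Q$. So there is a $\Z$-linear combination $\phi(x)$ of these polynomials whose reduction modulo $p$ is the characteristic function of $r+Q\Z_p$. The operator $\phi(\theta)$ preserves $\mathcal E$ and $A[1/p]$, hence also their intersection $A$. It reduces to $P_{r,Q}$. Moreover $\gamma\phi(\theta)\gamma^{-1}=\phi(\chi(\gamma)^{-1}\theta)$, and this reduces to $P_{\chi(\gamma)r,Q}$.

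Thus $P_{r,Q}$ preserves $A/pA$ and satisfies the commutation rule there. The formula $P_{r,Q}(a/b)=b^{-Q}P_{r,Q}(ab^{Q-1})$ extends both facts to all localizations of $A/pA$. These include $K_\infty$ and the valuation rings in (b).
\end{proof}

\section{\bf Proofs of Theorems \ref{main1} and \ref{main2}}

\subsection{Proof of Theorem \ref{main1}}
In this case the tower is that of Igusa. Let $N\ge3$ be prime to $p$. Let $K\subset k((q^{1/N}))$ be the function field of the modular curve $X(N)$ over $k$, and let $S$ consist of the cusps and the supersingular points. We take $q^{1/N}$ as the variable in the definitions of $E$, $\mathcal E$ and $\theta$.

\begin{thr}[Igusa, Katz; see {\cite[Chapter V]{Ka2}} and {\cite[Chapter 12]{KM}}]\label{igusa}
Let $A$ be the ring of generalized $p$-adic modular functions of level $N$ over $W$.
\begin{enumerate}
\item The $q$-expansion embeds $A$ in $\mathcal E$, and $A\cap p\mathcal E=pA$.
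\item The ring $A/pA$ is the union of the coordinate rings of the Igusa coverings of level $p^s$ of $X(N)\setminus S$. These coverings are connected, \'etale and Galois with group $(\Z/p^s\Z)^\times$. The action is induced by the diamond operators $[u]$, $u\in\Z_p^\times$, on $A$.
\item We have $\theta A\subset A$ and $[u]\theta[u]^{-1}=u^2\theta$.
\item The complete Igusa curve of level $p^s$ has genus $O(p^{2s})$.
\end{enumerate}
\end{thr}

\begin{proof}[Proof of Theorem \ref{main1}]
If $h=p^ah'$ with $p\nmid h'$, then $f^{p^a}=\sum a_f(n)^{p^a}q^{n/h'}$. So we may assume that $p\nmid h$. Passing to a multiple of $h$ only rescales $X$, so we may also assume that $h=N\ge3$.

The field $K$ contains $j$ and a uniformizer at the cusp $\infty$. Let $K_\infty$ be the fraction field of $A/pA$, and put $\chi([u]):=u^{-2}$. Property (a) is clear, and (b) follows from Theorem \ref{igusa} and Lemma \ref{lift}. The field $K_s$ is contained in the function field of the Igusa curve of level $p^s$, which gives (c). Corollary \ref{count} now applies.
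\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We have $W((z))=W((q))$. Let $\sigma$ be the lift of Frobenius on $\mathcal E$ with $z^\sigma=z^p$. Put
$$U:=\frac{\delta q}q\in1+z\Z_p[[z]],\qquad\text{so that}\quad\theta=U^{-1}\delta .$$
The tower will be generated by $U$. We first approximate $U/U^\sigma$ by rational functions. The next lemma is a form of the logarithmic decay of Dwork and Sperber \cite{DS}.

\begin{lem}\label{decay}
Let $\Psi$ be a square matrix over $\Z_p[[z]]$ that satisfies {\rm(F3)} and whose columns, except possibly the first, are divisible by $p$. Let $\bv$ be a vector over $\Z_p[[z]]$ with $\bv=\Psi\bv^\sigma$ and with first entry $u\in1+z\Z_p[[z]]$. Put $\bx:=\bv/u$. Then there are polynomial vectors $\bX_s$ of degree $O(p^s)$, with first entries $b_s$, such that $b_0=1$ and, for $s\ge1$,
$$\bX_s\equiv b_s\bx\pmod{p^s},\qquad b_s\equiv D^{Cs}\,b_{s-1}^\sigma\,\frac u{u^\sigma}\pmod{p^s}.$$
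Moreover $b_s(0)$ is a unit, and modulo $p$ the polynomial $b_s$ is a product of powers of $D$ and $b_1$.
\end{lem}

\begin{proof}
Choose a polynomial matrix $\Psi_s\equiv D^{Cs}\Psi\pmod{p^s}$ of degree $O(s)$. Put $\bX_0:=(1,0,\dots,0)^t$ and $\bX_s:=\Psi_s\bX_{s-1}^\sigma$. Then $\deg\bX_s\le p\deg\bX_{s-1}+O(s)$, so $\deg\bX_s=O(p^s)$.

By induction, the vector $\bX_{s-1}-b_{s-1}\bx$ is divisible by $p^{s-1}$, and its first entry is zero. The hypothesis on the columns therefore gives
$$\bX_s\equiv D^{Cs}b_{s-1}^\sigma\Psi\bx^\sigma=D^{Cs}b_{s-1}^\sigma\frac u{u^\sigma}\,\bx\pmod{p^s}.$$
Both congruences follow by looking at the first entry. The second one implies that $b_s(0)\equiv1$ and $b_s\equiv D^{C(s-1)}b_1b_{s-1}^p$ modulo $p$.
\end{proof}

We apply Lemma \ref{decay} twice. The first time we take $\Phi$ and $\bv_0$, whose first entry is $\varpi_0$. The second time we take
$$\Phi':=p^{-1}{\textstyle\bigwedge^2}\Phi,\qquad\bw:=\bv_0\wedge\bv_1 .$$
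The vector $\bv_1-(\log q)\bv_0$ has entries in $\Z_p[[z]]$, and hence so has $\bw$. The first entry of $\bw$ is $\varpi_0\delta\varpi_1-\varpi_1\delta\varpi_0=\varpi_0^2U$. By (F1) we have $\bw=\Phi'\bw^\sigma$. By (F2), the column of $\Phi'$ with index $(i,l)$, $i<l$, is divisible by $p^{i+l-1}$. Finally, $\Phi'$ satisfies (F3) with $4C$ in place of $C$.

Let $G$ be the product of $D$ and the two polynomials $b_1$ obtained in this way. Let $R\subset\mathcal E$ be the $p$-adic completion of $W[z,1/(zG)]$. All the polynomials $b_s$ are units of $R$. So the two vectors $\bx$ have entries in $R$, and
$$\lambda_0:=\frac{\varpi_0}{\varpi_0^\sigma},\qquad
\lambda_1:=\frac{\varpi_0^2U}{(\varpi_0^2U)^\sigma},\qquad
\lambda:=\frac U{U^\sigma}=\frac{\lambda_1}{\lambda_0^2}$$
are units of $R$. Furthermore,
\begin{equation}\label{approx}
\lambda\equiv\rho_s\pmod{p^s},
\end{equation}
where $\rho_s$ is a quotient of two polynomials in $\Z_p[z]\cap R^\times$ of degree $O(p^s)$.

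Put $K:=k(z)$, and let $S$ consist of $\infty$ and the zeros of $zG$ modulo $p$. Let $\mathcal E^{\rm ur}$ be the completed maximal unramified extension of $\mathcal E$. Inside it, let $R^{\rm ur}$ be the completed union of all finite \'etale extensions of $R$. The maps $\sigma$ and $\delta$ extend uniquely to these rings, and they commute with the Galois action.

The equation $x=\lambda x^\sigma$ has a solution in $(R^{\rm ur})^\times$. Indeed, modulo $p$ it is a Kummer equation of degree $p-1$, and each further step is an Artin--Schreier equation (compare \cite[Proposition 4.1.1]{Ka1}). The ring of $\sigma$-invariants of $\mathcal E^{\rm ur}$ is $\Z_p$. Therefore $U\in R^{\rm ur}$, and the Galois group acts by
$$\gamma U=\chi(\gamma)U$$
for a continuous character $\chi$ with values in $\Z_p^\times$.

Let $K_\infty/K$ be the extension cut out by $\chi$, and let $A\subset R^{\rm ur}$ be the corresponding complete subring. The extension is unramified outside $S$, and $U\in A^\times$. Since $U\in\mathcal E$, the character $\chi$ is trivial on the decomposition group at $z=0$. Hence $K_\infty\subset E$ and $A\subset\mathcal E$. The derivation $\theta=U^{-1}\delta$ preserves $A$, and $\gamma\theta\gamma^{-1}=\chi(\gamma)^{-1}\theta$. So Lemma \ref{lift} gives property (b). The next two propositions give (a) and (c).

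\begin{prop}\label{infinite}
The image of $\chi$ is infinite.
\end{prop}

\begin{proof}
Choose $t$ with $t^{p^a-1}=1$ for some $a\ge1$ and with $G(t)$ a unit. For $\mu\in R$ put $\mathcal N\mu:=\prod_{i<a}\mu(t^{p^i})$. On series with coefficients in $\Z_p$, the map $\sigma$ is the substitution $z\mapsto z^p$.

Evaluate $\Phi\bx^\sigma=\lambda_0\bx$ at $t,t^p,\dots,t^{p^{a-1}}$. This shows that $\mathcal N\lambda_0$ is an eigenvalue $\alpha_0$ of $\Phi(t)\cdots\Phi(t^{p^{a-1}})$, with eigenvector $\bx(t)\ne0$. The same argument for $\Phi'$ gives $\mathcal N\lambda_1=p^{-a}\alpha_1\alpha_2$ for two eigenvalues $\alpha_1,\alpha_2$ of that matrix. By (F4), the algebraic number
$$\mathcal N\lambda=p^{-a}\alpha_1\alpha_2/\alpha_0^2$$
has complex absolute value $p^{-a}$. So it is not a root of unity.

Suppose that $\chi^m=1$ for some $m\ge1$. Then $u:=U^m$ is a unit of $R$, and $\lambda^m=u/u^\sigma$. Hence $(\mathcal N\lambda)^m=u(t)/u(t^{p^a})=1$, a contradiction.
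\end{proof}

The principle that logarithmic decay controls ramification is due to Kramer-Miller (see \cite{KrM}). We prove the case that we need.

\begin{prop}\label{genus}
The genus of $K_s$ is $O(p^{2s})$.
\end{prop}

\begin{proof}
{\bf i)} Since $\rho_1\equiv\lambda\equiv U^{1-p}\pmod p$, we may define $\xi:=\log(U^{p-1}\rho_1)\in A$. Then $\gamma\xi-\xi=\log(\chi(\gamma)^{p-1})$, and (\ref{approx}) gives
\begin{equation}\label{AS}
\xi-\xi^\sigma=\log\frac{\rho_1^p}{\rho_1^\sigma}+(p-1)\sum_{i\ge1}\log\frac{\rho_{i+1}}{\rho_i}.
\end{equation}
There is a constant $C_1$ such that each logarithm on the right has the form
\begin{equation}\label{shape}
\log(1+p^ia/b),\qquad i\ge1,\quad a,b\in\Z_p[z],\quad b\in R^\times,\quad\deg a,\ \deg b\le C_1p^i .
\end{equation}

Let $F$, $V$ and $[\,\cdot\,]$ denote the Frobenius, the Verschiebung and the Teichm\"uller lift for Witt vectors. The lift $\sigma$ determines a Galois equivariant ring homomorphism $\iota:A\to W(K_\infty)$ with $\iota\sigma=F\iota$ and $\iota(z)=[z]$. Therefore
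$$\psi_s:\gamma\longmapsto\log(\chi(\gamma)^{p-1})\bmod p^s$$
is, up to sign, the Artin--Schreier--Witt character attached to the image of the right side of (\ref{AS}) in $W(K)/V^sW(K)$.

{\bf ii)} Fix $v\in S$. We claim that the image under $\iota$ of an element (\ref{shape}) is a convergent $\Z_p$-linear combination of terms
\begin{equation}\label{terms}
p^eV^m[y]\qquad\text{with}\quad y\in K,\quad -v(y)\le2C_1p^{e+m}.
\end{equation}

Put $d:=C_1p^i$. For $l\ge0$, let $\mathcal T_l$ be the closed $\Z_p$-submodule of $W(K)$ generated by the elements $p^eV^m[y]$ with
$$-v(y)\le dp^m\big(l+e+\min(m,1)\big).$$
For $m\le m'$ we have
$$V^m[y]\cdot V^{m'}[y']=p^mV^{m'}\big[y^{p^{m'-m}}y'\big].$$
As $\min(m,1)\le m$, it follows that $\mathcal T_l\mathcal T_{l'}\subset\mathcal T_{l+l'}$.

The addition of Witt vectors is isobaric. Hence $\iota(a)=\sum_mV^m[\bar a_m]$ and $\iota(b)=\sum_mV^m[\bar b_m]$, where $\bar a_m,\bar b_m\in k[z]$ have degree at most $dp^m$ and $\bar b_0\ne0$. Consequently
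$$\frac{\iota(a)}{[\bar b_0]}=\sum_{m\ge0}V^m\big[\bar a_m/\bar b_0^{\,p^m}\big]\in\mathcal T_1,\qquad
\frac{\iota(b)}{[\bar b_0]}-1=\sum_{m\ge1}V^m\big[\bar b_m/\bar b_0^{\,p^m}\big]\in\mathcal T_0 .$$
By the geometric series, $[\bar b_0]/\iota(b)\in\mathcal T_0$. Thus $\iota(a/b)^l\in\mathcal T_l$ for all $l\ge1$.

The $l$th term of the logarithm is $\pm l^{-1}p^{il}\iota(a/b)^l$. Since $p$ is odd, $\ord_p(l)\le(l-1)/2$. So this term is a combination of elements $p^{e}V^m[y]$ for which, with some $e_0\ge0$,
$$e\ge i+e_0+\frac{l-1}2\qquad\text{and}\qquad-v(y)\le dp^m(l+e_0+1).$$
Now $l+e_0+1\le2(e-i+1)\le2p^{e-i}$, and the claim follows.

{\bf iii)} We have $p^eV^m[y]=F^eV^{e+m}[y]$, so this Witt vector defines the same character as $V^{e+m}[y]$. Modulo $p^s$, that character is trivial if $e+m\ge s$. Otherwise, by the conductor bound of Schmid and Witt (see \cite{Sc}, \cite{Br}), it is trivial on the upper ramification groups at $v$ of index greater than
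$$p^{s-1-e-m}\max(0,-v(y)).$$
By (\ref{terms}), this number is at most $2C_1p^{s-1}$. So $\psi_s$, which is a finite sum of such characters, is trivial on the groups of index greater than $2C_1p^{s-1}$.

The field $K_s$ is the compositum of the tame extension $K_1$ and the field cut out by $\psi_s$. Hence every character of the abelian group $\Gal(K_s/K)$ has a conductor of degree $O(p^s)$. There are fewer than $p^s$ such characters. The conductor--discriminant formula and the Hurwitz formula now give $g_s=O(p^{2s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $z=q+O(q^2)$. By the construction above and Propositions \ref{infinite} and \ref{genus}, the triple $(K_\infty,\chi,S)$ is an admissible tower over $k(z)$. The theorem follows from Corollary \ref{count}.
\end{proof}

\section{\bf Proofs of Theorems \ref{noncong} and \ref{frac}}

Both theorems are consequences of Theorem \ref{main1}. Note first that the reduction of $\Delta=\eta^{24}$ is algebraic over $k(j)$. For $p=2,3$ we have $E_4\equiv1$, so $\Delta\equiv1/j$. For $p\ge5$ we have $E_{p-1}\equiv1$ and $E_{p-1}^{12}/\Delta^{p-1}\in\Z_{(p)}[j]$.

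\begin{proof}[Proof of Theorem \ref{noncong}]
Let $w$ be the weight of $f^m$. Then $g:=f^{12m}/\Delta^w$ is a modular function on $\Gamma$, so $P(j,g)=0$ for some nonzero complex polynomial $P$. This identity is a system of linear equations over $L$ for the coefficients of $P$. We may therefore take these coefficients in $L$, and scale them so that all are $\mathfrak p$-integral and one is a unit.

The reduction of $P$ is nonzero, and $j$ is transcendental over $k$. Hence the reduction of $g$ is algebraic over $k(j)$. The same then holds for the reduction of $f$, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Take $f:=\eta^\beta=\sum_np_\beta(n)q^{n+\beta/24}$. Its coefficients are $p$-integral because $\beta\in\Z_p$. Some positive power of $f$ is an integral power of $\Delta$. The leading term $q^{\beta/24}$ shows that $f$ is not constant modulo $p$. Now apply Theorem \ref{noncong} with $\Gamma=SL_2(\Z)$.
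\end{proof}

\section{\bf Proofs of Theorems \ref{mirror} and \ref{quintic}}

We need the Frobenius structure of the Dwork family.

\begin{thr}[\cite{Dw1}, \cite{BV1}, \cite{BV2}, \cite{De}]\label{dwork}
Let $N\ge3$, $p>N$ and $D:=1-N^Nz$. There are series $A_0,\dots,A_{N-2}\in\Z_p[[z]]$ with $A_0(0)=1$ that have the following properties.
\begin{enumerate}
\item The map $\mathcal F:y(z)\mapsto\sum_iA_i(z)\,\delta^i\big(y(z^p)\big)$ sends solutions of $\mathcal L_N$ to solutions of $\mathcal L_N$.
\item The $A_i$ are overconvergent. That is, for some $C$ and all $s\ge1$, the series $D^{Cs}A_i$ is congruent modulo $p^s$ to a polynomial of degree $O(s)$.
\item Let $\Phi$ be the matrix that expresses the $\delta^l(\mathcal Fy)$ in terms of the $(\delta^iy)(z^p)$, for $0\le i,l\le N-2$ and all solutions $y$. If $t^{p^a-1}=1$ and $D(t)$ is a unit, then the eigenvalues of $\Phi(t)\cdots\Phi(t^{p^{a-1}})$ are $p^a$-Weil numbers of weight $N-2$.
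\end{enumerate}
\end{thr}

\begin{rem}
The overconvergent Frobenius structure goes back to Dwork \cite{Dw1}; see \cite{Ke} for a recent account. Its eigenvalues come from the middle cohomology of the fibres, so (3) is Deligne's theorem \cite{De}. Beukers and Vlasenko \cite{BV1}, \cite{BV2} construct it with integral coefficients and with $A_0(0)=1$, in the variable $z^{1/N}$. The constructions agree, because the Frobenius structure of an irreducible equation is unique up to a scalar \cite{Dw2}.
\end{rem}

\subsection{Proof of Theorem \ref{mirror}}
\begin{proof}[Proof of Theorem \ref{mirror}]
We check that the matrix $\Phi$ of Theorem \ref{dwork} is a pure Frobenius matrix of $\mathcal L_N$.

The solution $\mathcal F\varpi_0$ is a power series with constant term $1$, so it equals $\varpi_0$. The solution $\mathcal F\varpi_1$ is the sum of $p\varpi_0\log z$ and a power series, so it equals $p\varpi_1+\alpha\varpi_0$ for some $\alpha$. This is (F1).

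For a solution $y$, put $e_i:=\delta^i(y(z^p))=p^i(\delta^iy)(z^p)$. The operator $\mathcal L_N$ has integer coefficients and leading coefficient $D$. So $e_{N-1}$ is a combination of $e_0,\dots,e_{N-2}$ with coefficients in $\Z_p[z,1/D(z^p)]$. The series in $\Z_p[[z]]$ with the property in (2) form a ring. This ring is stable under $\delta$, and it contains $1/D(z^p)$ because $D(z^p)\equiv D^p\pmod p$. By induction on $l$, each $\delta^l(\mathcal Fy)$ is a combination of $e_0,\dots,e_{N-2}$ with coefficients in this ring. This gives (F2) and (F3). Property (F4) follows from (3).

It remains to apply Theorem \ref{main2} to $f=z=q+O(q^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{quintic}}
\begin{proof}[Proof of Theorem \ref{quintic}]
In the notation of Section 4.2, formula (\ref{yuk}) reads $Y=5/(D\varpi_0^2U^3)$. Modulo $p$, both $\varpi_0^{1-p}\equiv\lambda_0$ and $U^{1-p}\equiv\lambda$ are rational functions of $z$. So the reduction of $Y$ is algebraic over $k(z)$. It is not constant for $p\ge7$, since
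$$a_Y(1)=2875=5^3\cdot23,\qquad a_Y(2)=4876875=3^3\cdot5^4\cdot17^2 .$$
Theorem \ref{main2} gives the first assertion.

Suppose that $p\mid dn_d$ for all but finitely many $d$. By (\ref{yuk}), the reduction of $Y$ is then a nonconstant rational function of $q$. Hence $q$ is algebraic over $k(Y)$, and therefore over $k(z)$. This contradicts Theorem \ref{main2} for $f=q$, which has only one nonzero coefficient.
\end{proof}

\end{document}
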